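\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Cb{\mathbb{C}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\ii{\mathrm{i}}
\newcommand\Kc{\mathcal{K}}
\newcommand\Pc{\mathcal{P}}
\newcommand\Zc{\mathcal{Z}}
\newcommand\Dc{\mathcal{D}}
\newcommand\Rc{\mathcal{R}}
\newcommand\Ec{\mathcal{E}}
\newcommand\Fc{\mathcal{F}}
\newcommand\Mc{\mathcal{M}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bw{\mathbf{w}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}

\title{Inhomogeneous Ising correlations and Prym theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

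\begin{document}
\maketitle

\begin{abstract}
Spin form factors of the two-dimensional Ising model on a finite periodic lattice are known in closed form for translation invariant couplings. We compute them for arbitrary non-critical ferromagnetic couplings, varying from edge to edge in a unit cell of any size, whenever the transfer matrices are diagonalizable. Each form factor is a product of one-particle factors, two-particle factors and a single value of the theta function of the Prym variety of the spectral curve. For constant couplings this variety is a point, and one returns to the factorized formula of Bugrij and Lisovyy. In the thermodynamic limit we obtain the spontaneous magnetization of any non-critical doubly periodic ferromagnet on the square lattice. Its square is a ratio of two values of a Riemann theta function.
\end{abstract}

\section{Introduction}
Exact results on spin correlations in the two-dimensional Ising model begin with the formula of Onsager and Yang for the spontaneous magnetization \cite{Yang}. Most of them depend on the translation invariance of the couplings; see \cite{McCoyWu}. The partition function, in contrast, remains computable when the couplings in a unit cell are arbitrary. The purpose of this paper is to bring the spin operator to the same level of generality.

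On a cylinder or a torus, all spin correlations are sums of products of form factors, that is, of matrix elements of the spin between eigenstates of the transfer matrix. For constant couplings, Bugrij and Lisovyy \cite{BL} conjectured a product formula for them. It was proved by separation of variables in \cite{GIPST}. Iorgov and Lisovyy \cite[Theorem~6.1]{IL} then derived it from the free-fermion structure, by combining the pfaffian representation of Hystad and Palmer \cite{Hystad,PH} with the Frobenius elliptic determinant. The formula has since been extended to the general translation invariant free-fermion model \cite{IL2} and to twist fields of the lattice Dirac theory \cite{GIL}. Recent work treats the critical chain \cite{Liu} and a Kramers--Wannier interface \cite{BaLi}. In all these cases the bulk couplings are constant, and the spectral curve has genus at most one.

Much less is known for inhomogeneous couplings. For the inhomogeneous Bazhanov--Stroganov model, separation of variables represents form factors by determinants whose size grows with the lattice \cite{GMN}. Correlations in layered Ising models have been written as block Toeplitz determinants \cite{AYM}, and the magnetization of a layered half-plane as a ratio of Hankel determinants \cite{CHM}. Closed formulas for the bulk magnetization exist for special unit cells, notably the checkerboard and $Z$-invariant ones \cite{Baxter}. To our knowledge, neither the form factors nor the magnetization have been evaluated for a general cell.

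For an $m\times N$ cell the spectral curve $\Sigma$ has genus up to $2mN-2\gcd(m,N)+1$. Away from criticality it carries an involution without fixed points. Particles correspond to certain points $P_i$ of $\Sigma$, and our main result, Theorem~\ref{main}, has the form
\[
\Fc(P_1,\ldots,P_{2k})=\Fc_0\;\Xi\Bigl(\sum_i v(P_i)\Bigr)\prod_i f(P_i)\prod_{i<j}\Ec(P_i,P_j).
\]
Here $\Xi$ is the theta function of the Prym variety and $v$ is the Abel--Prym map. The factors $\Fc_0$, $f$ and $\Ec$ are given explicitly by prime forms and theta functions. The formula holds on both sides of the critical point. For constant couplings $\Xi=1$, and this is why the form factors of \cite{BL,IL} factorize completely. Our second result, Theorem~\ref{magn}, is the formula
\[
\langle\sigma\rangle_+=\left|\frac{\Theta(t+\tfrac12\nu)}{\Theta(t)}\right|^{1/2}
\]
for the spontaneous magnetization. In it $\Theta$ is the Riemann theta function of $\Sigma$, the point $t$ depends on the site, and $\nu$ is an integer vector.

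We keep the strategy of \cite{Hystad,PH,IL}, with Fay's identities \cite{Fay} in place of the Frobenius determinant. To apply them for all couplings, one has to control the eigenvectors of the induced rotation at the singular points of the curve and at infinity. For this we use the theorem of Kenyon, Okounkov and Sheffield on Harnack curves \cite{KOS}.

Several other ingredients have precedents. The Harnack property of Ising spectral curves is known \cite{CDC,Li}, and George \cite{George} showed that the spectral data of a periodic Ising model lie in a Prym variety. The degree count of Section~\ref{sec_curve} is classical for smooth curves \cite{vMM,KO}. Pfaffian identities for Prym theta functions underlie the quasi-periodic solutions of the BKP hierarchy \cite{DJKM}. Theta functions of higher genus were used for the asymptotics of $2\times2$ block Toeplitz determinants in \cite{IMM}.

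The plan is the following. Section~\ref{sec_tm} sets up the fermionic description of the transfer matrix and the spin. Section~\ref{sec_curve} studies the spectral curve and constructs the eigenstates. Section~\ref{sec_theta} computes the form factor between the two leading states and the two-particle form factors. The general formula is proved in Section~\ref{sec_multi} and the magnetization is found in Section~\ref{sec_magn}. Section~\ref{sec_disc} lists some open questions.

\section{Transfer matrix and induced rotations\label{sec_tm}}
We consider the model
\[
-\beta H[\sigma]=\sum_{j}\sum_{k=0}^{N-1}\Bigl(\Kc^x_{j,k}\,\sigma_{j,k}\sigma_{j+1,k}+\Kc^y_{j,k}\,\sigma_{j,k}\sigma_{j,k+1}\Bigr),
\qquad \sigma_{j,N}=\varepsilon\sigma_{j,0},\quad\varepsilon=\pm1.
\]
The couplings are positive, $m$-periodic in $j$, and otherwise arbitrary. Let $s_k$ and $C_k$ be the Pauli matrices $\sigma_z$ and $\sigma_x$ acting in the $k$th factor of $(\Cb^2)^{\otimes N}$, and let $U=C_0\cdots C_{N-1}$. Up to a positive factor, the transfer matrix over one period is
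\[
V_\varepsilon=W_0W_1\cdots W_{m-1},\qquad
W_j=\exp\Bigl\{\sum_k\Kc^y_{j,k}s_ks_{k+1}\Bigr\}\exp\Bigl\{\sum_k\tilde\Kc^x_{j,k}C_k\Bigr\},
\]
where $s_N=\varepsilon s_0$ and $\tanh\tilde\Kc=e^{-2\Kc}$.

Define the Clifford generators
\[
c_{2k}=(-1)^kC_0\cdots C_{k-1}s_k,\qquad c_{2k+1}=(-1)^kC_0\cdots C_ks_k,\qquad k=0,\ldots,N-1.
\]
They satisfy $\{c_i,c_{i'}\}=2(-1)^i\delta_{ii'}$ and
\[
C_k=c_{2k+1}c_{2k},\qquad s_ks_{k+1}=c_{2k+1}c_{2k+2}\quad(k<N-1),\qquad Us_{N-1}s_0=(-1)^{N-1}c_{2N-1}c_0 .
\]
As in Kaufman's solution \cite{Kaufman}, it follows that
\begin{equation}\label{vap}
V_\varepsilon=\frac{1+\varepsilon U}{2}\,V_a+\frac{1-\varepsilon U}{2}\,V_p .
\end{equation}
The operators $V_a$ and $V_p$ are obtained by replacing $s_{N-1}s_N$ with $(-1)^Nz\,c_{2N-1}c_0$, where $z=-1$ for $V_a$ and $z=1$ for $V_p$. Both lie in the group $\mathrm{Spin}(2N,\Cb)$, which is generated by exponentials of linear combinations of the products $c_ic_{i'}$, $i\neq i'$.

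The induced rotations are built from the blocks
\begin{equation}\label{block}
\begin{pmatrix}\cosh2\Kc&\sinh2\Kc\\ \sinh2\Kc&\cosh2\Kc\end{pmatrix}.
\end{equation}
Extend the couplings periodically in $k$ and consider sequences $\psi=(\psi_i)_{i\in\Zb}$. Let $X_j$ act on each pair $(\psi_{2k},\psi_{2k+1})$ by the block with $\Kc=\tilde\Kc^x_{j,k}$. Let $Y_j$ act on each pair $(\psi_{2k+1},\psi_{2k+2})$ by the block with $\Kc=\Kc^y_{j,k}$. The operator
\[
T=Y_0X_0Y_1X_1\cdots Y_{m-1}X_{m-1}
\]
preserves the spaces $\mathcal H_z=\{\psi:\ \psi_{i+2N}=(-1)^Nz\psi_i\}$, $z\in\Cb^\times$.

Fix the position $l\in\{0,\ldots,N-1\}$ of the spin. As coordinates on $\mathcal H_z$ we use
\[
\psi^{(l)}=(\psi_{2l+1},\ldots,\psi_{2l+2N}),
\]
and $T(z)$ denotes the matrix of $T$ in these coordinates. Put
\[
(\psi,\phi)=\sum_{i=2l+1}^{2l+2N}(-1)^i\psi_i\phi_i .
\]
As a pairing of $\mathcal H_z$ with $\mathcal H_{1/z}$, this form is independent of $l$ and invariant under $T$.

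For $\psi\in\mathcal H_z$ with $z=\pm1$, set
\[
\Psi(\psi)=-\frac{z}{\sqrt2}\sum_{i=0}^{2N-1}\psi_ic_i,\qquad
\Psi_l(\psi)=\frac{1}{\sqrt2}\sum_{i=2l+1}^{2l+2N}\psi_ic_i,
\]
where $c_{i+2N}=(-1)^{N-1}c_i$ for both values of $z$. Conjugation by $V_a$ for $z=-1$, and by $V_p$ for $z=1$, sends $\Psi(\psi)$ to $\Psi(T\psi)$. The spin $s_l$ commutes with $c_0,\ldots,c_{2l}$ and anticommutes with $c_{2l+1},\ldots,c_{2N-1}$. Therefore
\begin{equation}\label{window}
\Psi(\psi)=\Psi_l(\psi)\quad(z=-1),\qquad s_l\Psi(\psi)s_l=\Psi_l(\psi)\quad(z=1).
\end{equation}
Moreover $\{\Psi_l(\psi),\Psi_l(\phi)\}=(\psi,\phi)$. Thus the position of the spin only enters through the choice of coordinates $\psi^{(l)}$.

We will use Cartan's description of pure spinors \cite{Chevalley} in the following form. A \emph{frame} $\bw=(w_1,\ldots,w_N)$ is a basis of a maximal anticommuting subspace of $\mathrm{span}(c_i)$. Determinants are taken in the basis $c_1/\sqrt2,\ldots,c_{2N}/\sqrt2$.

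\begin{lemma}\label{cartan}
To every frame one can attach non-zero vectors $|\bw\rangle$ and $\langle\bw|$, annihilated by all $w_i$ and defined up to sign, so that for all $\Omega\in\mathrm{Spin}(2N,\Cb)$
\begin{equation}\label{cart}
\langle\bw'|\Omega|\bw\rangle^2=\det[\bw',\Omega\bw\Omega^{-1}].
\end{equation}
\end{lemma}
\begin{proof}
Take two frames spanning complementary subspaces, and normalize their vacua so that \eqref{cart} holds for $\Omega=1$. A generic $\Omega$ has a Gauss decomposition
\[
\Omega=\exp\Bigl\{\sum x_{ij}w_i'w_j'\Bigr\}\,\Omega_0\exp\Bigl\{\sum y_{ij}w_iw_j\Bigr\},
\]
in which $\Omega_0$ preserves both subspaces. The exponentials change neither side of \eqref{cart}. The factor $\Omega_0$ multiplies both sides by the determinant of its action on $\mathrm{span}(\bw)$. So \eqref{cart} holds for this pair and all $\Omega$.

Frames form two orbits of the group. Choose one such pair with $\bw$ in each orbit, and transport the vacua by the group action. For the two remaining combinations of orbits, the vacua have opposite parity and the subspaces intersect, so both sides vanish.
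\end{proof}

\section{Spectral curve and eigenstates\label{sec_curve}}
\subsection{Harnack property}
Let $\Pc(z,\lambda)=\det(\lambda-T(z))$, and let $\mathcal C\subset(\Cb^\times)^2$ be its zero set. Since $T$ preserves the pairing and $\det T(z)=1$, the function $\lambda^{-N}\Pc$ is invariant under
\[
\iota:(z,\lambda)\mapsto(z^{-1},\lambda^{-1}).
\]

To describe the ends of $\mathcal C$, put $\zeta^{2N}=(-1)^Nz$ and
\begin{equation}\label{gauge}
\hat T=\Lambda^{-1}T(z)\Lambda,\qquad\Lambda=\mathrm{diag}(\zeta,\zeta^2,\ldots,\zeta^{2N}).
\end{equation}
The matrix $\hat T$ acts on $2N$-periodic sequences. It is obtained from $T$ by multiplying the two off-diagonal entries of each block by $\zeta$ and $\zeta^{-1}$. Hence $\hat T$ and $\hat T^{-1}$ are Laurent polynomials with extreme powers $\zeta^{\pm2m}$. Each extreme coefficient is an invertible weighted shift on the sites of one parity, and vanishes on the other sites.

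Consequently, as $z\to0$ or $z\to\infty$, there are $N$ eigenvalues asymptotic to non-zero multiples of $z^{m/N}$, and $N$ asymptotic to non-zero multiples of $z^{-m/N}$. The Newton polygon of $\Pc$ is the rhombus with vertices $(0,0)$, $(\pm m,N)$, $(0,2N)$.

\begin{lemma}\label{harnack}
The polynomial $\Pc$ is irreducible. Every torus $|z|=r_1$, $|\lambda|=r_2$ contains at most two points of $\mathcal C$. Every singular point of $\mathcal C$ is a real node with two complex conjugate branches. These statements remain true if the blocks \eqref{block} are replaced by any matrices with positive entries and positive determinants.
\end{lemma}
\begin{proof}
Each block is a product of a lower triangular, a diagonal and an upper triangular matrix with non-negative entries. So $T$ is the path matrix of a positively weighted network embedded in the torus, all of whose edges point forward in $j$. The determinant $\det(1-\lambda^{-1}T(z))$ is a sum over families of disjoint cycles in this network, with a factor $-1$ for each cycle. The cycles of a family are parallel and equally oriented. If their total homology class is $(r,s)$, the sign is therefore $(-1)^{\gcd(r,s)}=(-1)^{rs+r+s}$.

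Split each vertex into an incoming and an outgoing copy, joined by an edge of weight $1$. Families of cycles become perfect matchings of a bipartite graph on the torus. The sum becomes its dimer characteristic polynomial \cite[Section~3]{KOS}, up to a monomial and the signs of the variables. By \cite[Theorem~5.1]{KOS}, such a polynomial defines a possibly singular Harnack curve, that is, a curve whose amoeba has maximal area. For these curves the three assertions are proved in \cite[Theorem~1 and Sections~4--5]{MR}.
\end{proof}

\begin{lemma}\label{nodes}
The adjugate matrix $\adj(\lambda-T(z))$ vanishes at every node of $\mathcal C$.
\end{lemma}
\begin{proof}
Suppose it does not. Then it equals $\psi\otimes\psi^\vee$, where $\psi$ and $\psi^\vee$ are right and left null vectors. Consider the graph on the torus whose vertices are the $2mN$ blocks, and whose edges are the coordinates passed from one layer to the next. Propagate $\psi$ and $\psi^\vee$ through the layers. Let $\psi_b$ be the input of the first solution at the block $b$, and $\psi_b^\vee$ the value of the second at its output. A variation $\delta b$ of this block changes the value of $\Pc$ at the node by $-\psi_b^\vee\,\delta b\,\psi_b$.

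Assume that both vectors are non-zero for some $b$. Then a small real variation turns the node $x_1^2+x_2^2=0$ into $x_1^2+x_2^2=-\epsilon$ with $\epsilon>0$. This is an annulus on which complex conjugation acts freely, so its quotient is a M\"obius band. By Lemma~\ref{harnack}, the map $(|z|,|\lambda|)$ embeds the quotient in the plane, which is impossible.

Hence the subgraphs spanned by the blocks with $\psi_b\ne0$ and by those with $\psi^\vee_b\ne0$ are disjoint. Choose a connected component of each. Disjoint cycles have zero intersection number, so for one of these components the image $H$ of its homology in $H_1(\text{torus})=\Zb^2$ has rank at most one.

Restrict the corresponding solution to the preimage of this component in the plane. The blocks are invertible, so the restriction to each connected piece of the preimage is again a solution. The pieces are indexed by the infinite group $\Zb^2/H$. Multiplying them by the values of a unitary character of this group changes the phases of the two Bloch multipliers. We obtain infinitely many points of $\mathcal C$ on one torus, contrary to Lemma~\ref{harnack}.
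\end{proof}

\subsection{The divisor of the eigenvector}
Let $\Sigma$ be the compact Riemann surface of $\mathcal C$, and $g$ its genus. The function $z$ has degree $2N$ on $\Sigma$. Its ramification divisor $\Rc$ has degree $2(g+2N-1)$.

Choose a meromorphic eigenvector $\psi(P)\in\mathcal H_{z(P)}$, $T\psi(P)=\lambda(P)\psi(P)$, which is finite and non-zero where $z=\pm1$. The eigenvectors over a generic value of $z$ form a basis, so the components of $\psi^{(l)}$ are linearly independent functions. Define
\[
n(P)=(\psi(P),\psi(\iota P)),\qquad
\Zc=\min_{2l<i\le 2l+2N}\dv\psi_i,\qquad \Dc=\dv\psi_{2l+1}-\Zc .
\]
Thus $\Dc$ is the divisor of poles of the vector $\psi^{(l)}/\psi_{2l+1}$. The divisors $\Zc$ and $\Dc$ depend on $l$.

\begin{lemma}\label{divisor}
One has $\deg\Dc=g+2N-1$ and
\begin{equation}\label{divn}
\dv n=\Rc+\Zc+\iota\Zc .
\end{equation}
The components of $\psi^{(l)}$ form a basis of the space of meromorphic functions with divisor $\ge\Zc$.
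\end{lemma}
\begin{proof}
The spectral projector of $T(z)$ at a generic point $P$ is
\[
\varpi(P)=\frac{\adj(\lambda-T(z))}{\partial_\lambda\Pc}=\frac{\psi^{(l)}(P)\,(\psi(\iota P),\,\cdot\,)}{n(P)} .
\]
We claim that its entries have divisors $\ge-\Rc$. Equivalently, $\varpi\,dz$ is holomorphic where $z\ne\infty$, and $\varpi\,d(1/z)$ is holomorphic where $z=\infty$. The form $dz/\partial_\lambda\Pc$ is regular at smooth points of $\mathcal C$ and has simple poles over the nodes. Lemma~\ref{nodes} therefore proves the claim for $z\neq0,\infty$.

Now take a point with $z=0$ or $z=\infty$, and let $\delta=\gcd(m,N)$. One of the monomials $y=\lambda^{N/\delta}z^{\mp m/\delta}$ has a finite non-zero value $y_0$ there. Complete it to monomial coordinates $(x,y)$ on $(\Cb^\times)^2$ such that $x$ vanishes at the point. Write $\Pc$ as a monomial times a polynomial $p(x,y)$ with $p(0,y)\not\equiv0$.

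Each branch of $p=0$ through $(0,y_0)$ has a parametrization $x=\xi^a$, $\ln(y/y_0)=c\,\xi^b+\ldots$ with $c\ne0$. For small $r$, it contains at least $2b$ points with $|x|=r$ and $|y|=|y_0|$. By Lemma~\ref{harnack} there is only one branch, and $b=1$. Hence the curve $p=0$ is smooth at $(0,y_0)$.

Let $x\to0$ with $y$ fixed and generic. By the description of the extreme coefficients of $\hat T^{\pm1}$, one of the matrices $(\lambda^{-1}\hat T)^{\pm1}$ has a finite limit without the eigenvalue $1$. So $\lambda(\lambda-\hat T)^{-1}$ stays bounded. Denote by $\tilde z$ the one of $z^{\pm1}$ that tends to zero. By \eqref{gauge},
\[
\tilde z\,\lambda(\lambda-T(z))^{-1}=O\bigl(|\tilde z|^{1/(2N)}\bigr).
\]
The left side is a matrix of Laurent polynomials divided by $p$, and it vanishes on $x=0$. Hence it equals $xq(x,y)/p(x,y)$, with $q$ holomorphic near $(0,y_0)$. Up to sign, $\varpi\,d\tilde z$ is the Poincar\'e residue of
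\[
\tilde z\,\lambda(\lambda-T(z))^{-1}\,\frac{d\lambda}{\lambda}\wedge\frac{dz}{z}=\pm\frac{q\,dx\wedge dy}{y\,p}.
\]
This residue is holomorphic because the curve is smooth. The claim is proved.

The claim says that $\Rc+\Zc+\iota\Zc-\dv n\ge0$. Taking degrees gives $\deg\Dc=-\deg\Zc\le g+2N-1$. On the other hand, the components of $\psi^{(l)}$ define a generically invertible map of vector bundles on $\mathbb P^1$,
\[
\mathcal O^{\oplus2N}\to z_*\mathcal O_\Sigma(-\Zc).
\]
By Riemann--Roch the target has degree $\deg\Dc-(g+2N-1)$, and this number must be non-negative. It is therefore zero. This forces \eqref{divn}. It also shows that the map is an isomorphism, which gives the last assertion.
\end{proof}

\subsection{Fock states\label{sec_fock}}
We impose two conditions.
\begin{itemize}
\item[(A1)] $\Pc(z,\lambda)\ne0$ for $z,\lambda\in\{1,-1\}$.
\item[(A2)] The matrices $T(1)$ and $T(-1)$ are diagonalizable.
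\end{itemize}

Condition (A2) is equivalent to the diagonalizability of $V_+$ and $V_-$, so it is needed for the form factors to be defined. It always holds for $m=1$, since $T(\pm1)$ is then a product of two positive definite matrices. For any $m$ it holds outside a proper analytic set of couplings, since the spectrum is simple for $\Kc^y=0$ and generic $\Kc^x$.

Condition (A1) means that the model is not critical. Indeed, let $Z_{\varepsilon+}=\Tr V_\varepsilon$ and $Z_{\varepsilon-}=\Tr V_\varepsilon U$ be the four partition functions of the $m\times N$ torus. By \eqref{vap},
\begin{equation}\label{traces}
\begin{aligned}
2\Tr V_a&=Z_{++}+Z_{+-}+Z_{-+}-Z_{--},& 2\Tr V_aU&=Z_{++}+Z_{+-}-Z_{-+}+Z_{--},\\
2\Tr V_p&=Z_{++}-Z_{+-}+Z_{-+}+Z_{--},& 2\Tr V_pU&=Z_{+-}+Z_{-+}+Z_{--}-Z_{++}.
\end{aligned}
\end{equation}
Up to sign, the squares of these traces are the four values of $\Pc$ in (A1). The first three traces are positive, because $0<Z_{\varepsilon\varepsilon'}\le Z_{++}$. The vanishing of the fourth is the equation for the critical temperature found in \cite[Theorem~1.1]{CDC}.

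Under (A1), the involution $\iota$ has no fixed points on $\Sigma$, so $g$ is odd. Moreover, $\mathcal C$ misses the torus $|z|=|\lambda|=1$. To see this, note that $\lambda^{-N}\Pc$ is real on this torus and has at most two zeros there. A zero would be an extremum, hence a singular point of $\mathcal C$, hence real.

It follows that each of $V_a$ and $V_p$ has a dominant eigenvector, its \emph{vacuum}. The vacuum is annihilated by $\Psi(\psi)$ for all $\psi$ in the spectral subspace $|\lambda|>1$. The ratio $\Tr V_{a,p}U/\Tr V_{a,p}$ equals its parity times the positive number $\prod_{|\lambda|<1}\frac{1-\lambda}{1+\lambda}$. By \eqref{traces}, the $a$-vacuum is even. The $p$-vacuum is odd below the critical temperature and even above it.

Under (A2), the function $z$ is unramified over $\pm1$. At a smooth point of $\mathcal C$ the eigenspace is one-dimensional, so the eigenvalue is simple. At a node the tangents are not real, so $dz\ne0$ on both branches. Each of the two fibres thus consists of $N$ pairs $\{P,\iota P\}$.

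Write $\Psi(P)=\Psi(\psi(P))$, and similarly $\Psi_l(P)$. For $P$ and $Q$ in the same fibre,
\begin{equation}\label{car}
\{\Psi(P),\Psi(Q)\}=n(P)\,\delta_{Q,\iota P},\qquad n(P)\ne0 .
\end{equation}
The orthogonality follows by continuity from generic fibres over $z$ and $1/z$, and $n(P)\neq0$ by \eqref{divn}. The Fock states of these fermions form eigenbases of $V_a$ and $V_p$. Applying $\Psi(P)$ to a right eigenvector multiplies the eigenvalue by $\lambda(P)$.

As reference states we take the leading even eigenvector $|A\rangle$ and the leading odd eigenvector $|B\rangle$ of $V_+$. In the basis that diagonalizes all $C_k$, the matrix $V_+$ has positive entries within each parity sector, and $s_l$ is a permutation matrix. By the Perron--Frobenius theorem, each of the two eigenvalues is simple in its sector, so $|A\rangle$ and $|B\rangle$ are Fock states. These vectors and the left eigenvectors $\langle A|$, $\langle B|$ can be chosen positive, and then
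\begin{equation}\label{positive}
\langle A|s_l|B\rangle>0,\qquad\langle B|s_l|A\rangle>0 .
\end{equation}

Let $\ba\subset z^{-1}(-1)$ and $\bb\subset z^{-1}(1)$ be the $N$-point sets defined by
\[
\langle A|\Psi(P)=0\quad(P\in\ba),\qquad\Psi(P)|B\rangle=0\quad(P\in\bb).
\]
The set $\ba$ consists of the points with $|\lambda|<1$. Below the critical temperature, $\bb$ consists of the points with $|\lambda|>1$. Above it, the one of these with the least $|\lambda|$ is replaced by its image under $\iota$.

\section{Theta functional determinants and two-particle form factors\label{sec_theta}}
\subsection{Determinants of eigenvectors}
We work on the universal cover $\tilde\Sigma$, with a fixed global coordinate. Let $P\mapsto P^*$ be a lift of $\iota$. Then $P\mapsto P^{**}$ is a deck transformation. We choose a canonical homology basis $A_j,B_j$ in which its class is a multiple of $A_1$. The points of $\ba$, $\bb$ and $\Dc$ are lifted to $\tilde\Sigma$ in an arbitrary way.

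Let $\omega$ be the vector of normalized holomorphic differentials, $u(P)=\int_{P_0}^P\omega$ the Abel map, and $\Theta$ the Riemann theta function. Let $E(P,Q)\sim P-Q$ be the prime form \cite{Fay}. The Riemann vector $\kappa$ is such that, for a divisor $D$ of degree $g-1$, one has $\Theta(u(D)+\kappa)=0$ exactly when $D$ is equivalent to an effective divisor.

Under a deck transformation $\gamma$ whose class has $B$-components $\beta\in\Zb^g$,
\begin{equation}\label{quasi}
\frac{\Theta(u(\gamma P)+x)}{\Theta(u(P)+x)}=\mu_1e^{-2\pi\ii\beta\cdot x},\qquad
\frac{E(\gamma P,Q)}{E(P,Q)}=\mu_2e^{2\pi\ii\beta\cdot u(Q)},\qquad \mu_2^2=\gamma'(P)\mu_1^2 .
\end{equation}
The factors $\mu_{1}$ and $\mu_2$ depend only on $\gamma$ and $P$.

Put $d=u(\Dc)+\kappa$. Choose points $O_1,\ldots,O_g$ in general position and define
\begin{align}
\label{rho}\rho(P)&=\frac{\psi_{2l+1}(P)\prod_{i=1}^gE(P,O_i)}{\Theta\bigl(u(P)-\sum_iu(O_i)-\kappa\bigr)\prod_{Q\in\Dc}E(P,Q)},\\
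\label{Delta}\Delta(P_1,\ldots,P_{2N})&=\Theta\Bigl(\sum_iu(P_i)-d\Bigr)\prod_{i<j}E(P_i,P_j)\prod_i\rho(P_i).
\end{align}
By Riemann's theorem the theta function in \eqref{rho} vanishes exactly over the points $O_i$. Thus $\rho$ has divisor $\Zc$. The next lemma is of the type of \cite[Proposition~2.16]{Fay}, and it holds in any canonical basis.

\begin{lemma}\label{slater}
The determinant $\det[\psi^{(l)}(P_1),\ldots,\psi^{(l)}(P_{2N})]$ is a non-zero constant multiple of $\Delta(P_1,\ldots,P_{2N})$.
\end{lemma}
\begin{proof}
Fix generic $P_2,\ldots,P_{2N}$. By \eqref{quasi} and the equality $\deg\Dc=g+2N-1$, the function $P_1\mapsto\Delta$ is single-valued on $\Sigma$. Its divisor is $\ge\Zc+P_2+\ldots+P_{2N}$. By Lemma~\ref{divisor}, the space of such functions is spanned by the determinant. The ratio of the two expressions is thus independent of $P_1$, and by symmetry it is constant.

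If the determinant is non-zero at a generic tuple, then $\Dc-\sum P_i$ is not equivalent to an effective divisor, again by Lemma~\ref{divisor}. So $\Delta\not\equiv0$.
\end{proof}

\begin{lemma}\label{vev}
The positive eigenvectors can be normalized, independently of $l$, so that $\langle A|A\rangle=\langle B|B\rangle=1$ and
\begin{equation}\label{F0}
\Fc_0:=\langle A|s_l|B\rangle=\frac{|\Delta(\ba,\bb)|^{1/2}}{|\Delta(\ba,\ba^*)\Delta(\bb,\bb^*)|^{1/4}},\qquad
\langle B|s_l|A\rangle=\frac{|\Delta(\bb^*,\ba^*)|^{1/2}}{|\Delta(\ba,\ba^*)\Delta(\bb,\bb^*)|^{1/4}}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{window}, the vectors $\langle A|$, $|A\rangle$, $s_0|B\rangle$, $\langle B|s_0$ are annihilated by the frames $\Psi_0(\ba)$, $\Psi_0(\ba^*)$, $\Psi_0(\bb)$, $\Psi_0(\bb^*)$. Normalize them first as in Lemma~\ref{cartan}.

The operator
\[
\ii^ls_ls_0=\prod_{k<l}\exp\bigl\{\tfrac{\pi\ii}2c_{2k+1}c_{2k+2}\bigr\}
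\]
lies in the spin group. It conjugates $\Psi_0(P)$ into $\Psi_l(P)$ when $z(P)=1$, and so does its inverse. When $z(P)=-1$ we have $\Psi_0(P)=\Psi_l(P)$.

Lemmas~\ref{cartan} and~\ref{slater} now show that the squared moduli of $\langle A|s_l|B\rangle$, $\langle B|s_l|A\rangle$, $\langle A|A\rangle$ and $\langle B|B\rangle$ are one and the same multiple of $|\Delta(\ba,\bb)|$, $|\Delta(\bb^*,\ba^*)|$, $|\Delta(\ba,\ba^*)|$ and $|\Delta(\bb,\bb^*)|$. Adjust the phases so that the four vectors are positive. Then divide both $A$-vectors by $\langle A|A\rangle^{1/2}$ and both $B$-vectors by $\langle B|B\rangle^{1/2}$, and use \eqref{positive}.
\end{proof}

The function $\rho$ cancels from the product of the two expressions \eqref{F0}. Writing $\Theta[D]=\Theta(u(D)-d)$, we obtain
\begin{equation}\label{xi}
\bigl(\langle A|s_l|B\rangle\langle B|s_l|A\rangle\bigr)^2=
\left|\frac{\Theta[\ba+\bb]\,\Theta[\ba^*+\bb^*]}{\Theta[\ba+\ba^*]\,\Theta[\bb+\bb^*]}
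\prod_{i,j=1}^N\frac{E(a_i,b_j)E(a_i^*,b_j^*)}{E(a_i,a_j^*)E(b_i,b_j^*)}\right|.
\end{equation}
This is the counterpart of the constant $(\xi\xi_T)^2$ of \cite{IL}.

\subsection{Two-particle form factors}
Let $S=\ba\cup\bb$ and $e=u(S)-d$. By \eqref{positive} and \eqref{F0}, $\Theta(e)\neq0$, and the vectors $\psi^{(l)}(Q)$, $Q\in S$, form a basis. Introduce
\begin{equation}\label{heta}
h(P)=\rho(P)\prod_{Q\in S}E(P,Q),\qquad \eta(P)=\frac{2z'(P)}{z(P)^2-1},\qquad
G(P,Q)=\frac{\Theta(e+u(P)-u(Q))}{\Theta(e)E(P,Q)}.
\end{equation}
The last function is the Szeg\H o kernel. The differential $\eta(P)dP=2\,dz/(z^2-1)$ is $\iota$-invariant and has divisor $\Rc-S-\iota S$. Together with \eqref{divn}, this gives
\begin{equation}\label{divs}
\dv h=\Zc+S,\qquad\dv(n/\eta)=(\Zc+S)+\iota(\Zc+S).
\end{equation}

\begin{lemma}\label{two}
The kernel
\begin{equation}\label{R}
R(P,Q)=\frac{h(P^*)\,n(Q)}{h(Q)\,\eta(Q)}\,G(P^*,Q)
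\end{equation}
is a skew-symmetric meromorphic function on $\Sigma\times\Sigma$. If $P\in S$, $Q\in\bb$, or if $P,Q\in\ba$, then
\begin{equation}\label{pair}
\langle A|\Psi_l(P^*)\Psi_l(Q^*)s_l|B\rangle=\Fc_0\,R(P,Q).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{quasi}, a deck transformation multiplies $h$ by $(\mu_2/\mu_1)e^{2\pi\ii\beta\cdot e}$. It multiplies $G$ by $(\mu_1/\mu_2)e^{\mp2\pi\ii\beta\cdot e}$, with the upper sign for the first argument and the lower sign for the second. It multiplies $\eta$ by $1/\gamma'$. Hence $R$ is single-valued.

Fix a generic $Q$. By \eqref{divs}, both $R(P,Q)$ and $R(Q,P)$ have divisor $\ge\iota(\Zc+S)-\iota Q$ as functions of $P$. After multiplication by the invariant form $\eta(P)dP$, their residues at $P=\iota Q$ are $n(Q)$ and $-n(Q)$. Their sum therefore has divisor $\ge\iota(\Zc+S)$. By Lemma~\ref{divisor}, it is a linear form in $\psi^{(l)}(\iota P)$ which vanishes for $\iota P\in S$. Since these vectors form a basis, the sum is zero.

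Cramer's rule and Lemma~\ref{slater} give, for $P\in S$,
\begin{equation}\label{cramer}
\Psi_l(P^*)=\sum_{Q'\in S}\frac{h(P^*)}{h'(Q')}\,G(P^*,Q')\,\Psi_l(Q')=\sum_{Q'\in S}\frac{R(P,Q')}{z(Q')n(Q')}\,\Psi_l(Q').
\end{equation}
In the second equality we used that $\eta h=h'/z$ on $S$. The operators $\Psi_l(Q')$ annihilate $\langle A|$ for $Q'\in\ba$, and they annihilate $s_l|B\rangle$ for $Q'\in\bb$.

If $Q\in\bb$, insert \eqref{cramer} into the left side of \eqref{pair}. By \eqref{car} only the term $Q'=Q$ survives, and $z(Q)=1$. If $P,Q\in\ba$, first interchange the two anticommuting operators. Again only $Q'=Q$ survives, and the extra sign cancels against $z(Q)=-1$.
\end{proof}

\section{Multiparticle form factors\label{sec_multi}}
By Wick's theorem, the remaining task is to evaluate pfaffians of the kernel $R$. The answer involves three square roots.

The involution acts linearly on $\Cb^g$ by $\int_P^Q\omega\mapsto\int_{P^*}^{Q^*}\omega$. Let $\mathbb V$ be its $(-1)$-eigenspace. It has dimension $(g-1)/2$, and its image in the Jacobian is the Prym variety. By our choice of the homology basis, the vector $\alpha=u(P^{**})-u(P)$ lies in $\Zb^g$. The Abel--Prym map
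\[
v(P)=u(P^*)-u(P)-\tfrac12\alpha
\]
takes values in $\mathbb V$ and satisfies $v(P^*)=-v(P)$.

We recall a theorem of Mumford on unramified double covers \cite[\S6]{Mumford}. The divisor classes on $\Sigma$ whose norm is the canonical class of $\Sigma/\iota$ form two translates of the Prym variety. One of them lies in the theta divisor of $\Sigma$. On the other, this divisor cuts out twice the theta divisor of the principally polarized Prym variety.

By \eqref{divs}, the invariant differential $\eta\,dP/n$ descends to a differential on $\Sigma/\iota$ whose divisor is the image of $-\Zc-S$. So the class of $\Dc-S$ has canonical norm. Since $\Theta(e)\ne0$, it lies in the second translate. There is thus a unique entire function $\Xi$ on $\mathbb V$ with
\begin{equation}\label{Xi}
\Xi(x)^2=\frac{\Theta(e+x)}{\Theta(e)},\qquad\Xi(0)=1 .
\end{equation}
It is a first order theta function of the Prym variety. For $g=1$ we have $\mathbb V=0$ and $\Xi=1$.

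Next, define
\begin{equation}\label{fE}
f(P)^2=\frac{n(P)\,h(P^*)}{\eta(P)\,h(P)\,E(P^*,P)},\qquad
\Ec(P,Q)^2=\frac{E(P,Q)E(P^*,Q^*)}{E(P,Q^*)E(P^*,Q)}.
\end{equation}
The first expression has divisor $2\iota(\Zc+S)$. The second has double zeros over $Q=P$ and double poles over $Q=\iota P$. So $f$ and $\Ec$ exist as meromorphic functions on the simply connected spaces $\tilde\Sigma$ and $\tilde\Sigma^2$, each up to one overall sign. The sign of $f$ plays no role. The sign of $\Ec$ is fixed by
\begin{equation}\label{sign}
f(P)f(Q)\,\Ec(P,Q)\sim\frac{n(Q)}{\eta(Q)\,(P^*-Q)}\qquad\text{as }Q\to P^*.
\end{equation}

\begin{lemma}\label{pfaffian}
The choice \eqref{sign} is possible, and for all $P_1,\ldots,P_{2k}\in\tilde\Sigma$
\begin{equation}\label{pf}
\Pf\bigl(R(P_i,P_j)\bigr)=\Xi\Bigl(\sum_iv(P_i)\Bigr)\prod_if(P_i)\prod_{i<j}\Ec(P_i,P_j).
\end{equation}
\end{lemma}
\begin{proof}
Fay's determinant formula \cite[Corollary~2.19]{Fay} states that
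\[
\det\bigl(G(Q_i,P_j)\bigr)=\frac{\Theta\bigl(e+\sum_iu(Q_i)-\sum_iu(P_i)\bigr)}{\Theta(e)}\,
\frac{\prod_{i<j}E(Q_i,Q_j)E(P_j,P_i)}{\prod_{i,j}E(Q_i,P_j)}.
\]
Set $Q_i=P_i^*$. The argument of the theta function becomes $e+\sum_iv(P_i)+k\alpha$, and the integer vector $k\alpha$ can be dropped. Comparison with \eqref{R}, \eqref{Xi} and \eqref{fE} shows that the two sides of \eqref{pf} have equal squares. They therefore differ by a sign $\epsilon_k$ that does not depend on the points.

Choose the sign of $\Ec$ so that $\epsilon_1=1$. Since $v(P)+v(P^*)=0$, this is exactly \eqref{sign}. By \eqref{quasi} with $\beta=0$,
\[
\bigl(\Ec(P,Q)\,\Ec(P^*,Q)\bigr)^2=\frac{E(P,Q)\,E(P^{**},Q^*)}{E(P^{**},Q)\,E(P,Q^*)}=1 .
\]
So $\Ec(P,Q)\Ec(P^*,Q)$ is a constant $\pm1$.

Now compare the poles of the two sides of \eqref{pf} as $P_2\to P_1^*$. On the right, the constant just found occurs $2k-2$ times and drops out. Each side is thus asymptotic to $R(P_1,P_2)$ times the same side for $P_3,\ldots,P_{2k}$. Hence $\epsilon_k=\epsilon_{k-1}$, and $\epsilon_k=1$ for all $k$.
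\end{proof}

\begin{theorem}\label{main}
Let the couplings be arbitrary positive numbers satisfying \textup{(A1)} and \textup{(A2)}. For $P_1,\ldots,P_r\in\ba$ and $P_{r+1},\ldots,P_{2k}\in\bb$,
\begin{multline}\label{final}
\langle A|\Psi(P_1^*)\cdots\Psi(P_r^*)\;s_l\;\Psi(P_{r+1}^*)\cdots\Psi(P_{2k}^*)|B\rangle\\
=\Fc_0\;\Xi\Bigl(\sum_{i=1}^{2k}v(P_i)\Bigr)\prod_{i=1}^{2k}f(P_i)\prod_{1\le i<j\le2k}\Ec(P_i,P_j),
\end{multline}
where $\Fc_0$, $\Xi$, $f$ and $\Ec$ are given by \eqref{F0} and \eqref{Xi}--\eqref{sign}. The matrix elements with $\langle B|$ on the left and $|A\rangle$ on the right are obtained by replacing $(\ba,\bb,\eta)$ with $(\bb^*,\ba^*,-\eta)$ throughout.
\end{theorem}
\begin{proof}
By \eqref{window}, the left side equals $\langle A|\Psi_l(P_1^*)\cdots\Psi_l(P_{2k}^*)s_l|B\rangle$. The annihilators of $\langle A|$ and of $s_l|B\rangle$ are complementary, so Wick's theorem applies. By Lemma~\ref{two} it gives $\Fc_0\Pf(R(P_i,P_j))$, and Lemma~\ref{pfaffian} gives \eqref{final}.

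For the reversed matrix elements, move $s_l$ to the left. The vectors $\langle B|s_l$ and $|A\rangle$ are annihilated by $\Psi_l(\bb^*)$ and $\Psi_l(\ba^*)$. The only change in the proof of \eqref{pair} is that now $z=1$ on the left set and $z=-1$ on the right one. This is compensated by the sign of $\eta$.
\end{proof}

The theorem covers all non-zero form factors. By \eqref{vap}, the eigenstates of $V_+$ are obtained from $|A\rangle$ and $|B\rangle$ by applying an even number of fermions, and those of $V_-$ by applying an odd number. Matrix elements of $s_l$ between eigenstates of the same type vanish by parity. To get biorthonormal states, one divides $\Psi(P)$ and $\Psi(P^*)$ by $\sqrt{n(P)}$.

\begin{remark}
The spin at the site $(j,l)$ is represented by $Ws_lW^{-1}$, where $W=W_0\cdots W_{j-1}$. The matrix $W^{-1}V_\varepsilon W$ is the transfer matrix with cyclically relabelled rows, and it has the same spectral curve. On each type of states, $W$ acts by an element of the spin group. Hence \eqref{F0} and \eqref{final} hold for this spin, with the same normalization of states, once $\psi$ is replaced by $(Y_0X_0\cdots Y_{j-1}X_{j-1})^{-1}\psi$ in the definitions of $\Dc$ and $\rho$.
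\end{remark}

\begin{remark}
At a point $P\in S$, the first formula in \eqref{fE} reads
\[
f(P)^2=z(P)\,n(P)\,\frac{\rho(P^*)}{\rho(P)}\prod_{Q\in S\setminus\{P\}}\frac{E(P^*,Q)}{E(P,Q)}.
\]
Let $\tilde f$ be the one-particle factor of the reversed matrix element. By \eqref{quasi},
\begin{equation}\label{leg}
\bigl|f(P)\tilde f(P^*)/n(P)\bigr|=\prod_{Q\in S\setminus\{P\}}|\Ec(P,Q)|^{-1}.
\end{equation}

For constant couplings below the critical temperature, $\Sigma$ is the torus with periods $2K$, $2\ii K'$ of \cite[Section~4]{IL}, and $\iota$ is the shift by $\ii K'$. In the notation of that paper, $\Ec^2=k\,\mathrm{sn}^2(u-u')$ and $\Xi=1$. The products \eqref{leg} become $\sqrt k\,|\chi_\theta|$ and $\sqrt k\,|\kappa_\theta|$, which are evaluated in \cite[Section~5.3]{IL}. Thus \eqref{final} reduces to \cite[Theorem~6.1]{IL}, up to the normalization of the eigenstates.
\end{remark}

\section{Spontaneous magnetization\label{sec_magn}}
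Extend the couplings to $\Zb^2$ with periods $m$ and $N$. Let $\Mc_l=\langle\sigma_{0,l}\rangle_+$ be the magnetization in the infinite-volume plus state. In this section only (A1) is assumed. Consider the cycles
\[
\Gamma_\pm=\{P\in\Sigma:\ |z|=1,\ |\lambda|^{\pm1}>1\},
\]
oriented by increasing $\arg z$. They are disjoint, and each covers the unit circle $N$ times.

We now choose the canonical basis differently, so that the class of $\Gamma_+$ is a combination of $A$-cycles. Define $\omega$, $\Theta$, $E$ and $d$ in this basis, and put
\[
\nu=\oint_{\Gamma_+}\omega\in\Zb^g,\qquad t=u\bigl(z^{-1}(z_0)\bigr)-d .
\]
Modulo periods, $t$ does not depend on $z_0$. It depends on $l$ through $\Dc$. By Lemma~\ref{slater}, $\Theta(t)\ne0$.

\begin{theorem}\label{magn}
For any non-critical doubly periodic positive couplings,
\begin{equation}\label{M}
\Mc_l=\left|\frac{\Theta\bigl(t+\frac12\nu\bigr)}{\Theta(t)}\right|^{1/2}.
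\end{equation}
\end{theorem}
\begin{proof}
After a shift of the origin we may take $l=0$. Let $\Pi(z)$ be the spectral projector of $T(z)$ for $|\lambda|>1$. It is analytic near $|z|=1$. It therefore defines a block Laurent operator $\Pi$ on $\ell^2(\Zb)$ whose entries decay exponentially away from the diagonal. Let $\chi_+$ and $\chi_-$ be the projections on the coordinates $i\ge1$ and $i\le0$. The operators $K_\pm=\chi_\pm\Pi\chi_\mp$ are of trace class.

We use cylinders of circumference $LN$. For $|w|=1$, let $\Pi_w$ be the matrix of $\Pi$ on the sequences with $\psi_{i+2LN}=(-1)^{LN}w\psi_i$. Explicitly,
\begin{equation}\label{images}
(\Pi_w)_{ij}=\sum_{r\in\Zb}\bigl((-1)^{LN}w\bigr)^r\,\Pi_{i,\,j+2LNr},\qquad1\le i,j\le2LN .
\end{equation}

\emph{Step 1: a Fredholm determinant for $\Mc_0$.} By Section~\ref{sec_fock}, the leading eigenvector of the cylinder transfer matrix is the $a$-vacuum. Conjugation by $s_0s_k$ acts on the generators as $1-2\chi_k$, where $\chi_k$ projects on the coordinates $1,\ldots,2k$. Lemma~\ref{cartan} gives
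\[
\langle\sigma_{0,0}\sigma_{0,k}\rangle_{\rm cyl}^2=\bigl|\det(1-2\chi_k\Pi_{-1}\chi_k)\bigr|
\;\longrightarrow\;\bigl|\det(1-2\chi_k\Pi\chi_k)\bigr|\qquad(L\to\infty).
\]

The limit equals $\langle\sigma_{0,0}\sigma_{0,k}\rangle_+^2$, by an argument of Lebowitz \cite{Lebowitz}. Up to elementary terms, the free energy is proportional to the average over $|z|=1$ of $\ln|\det T(z)|_{\mathrm{Ran}\,\Pi(z)}|$. It is therefore differentiable in each coupling, and all periodic Gibbs states have the same nearest-neighbour correlations. For any Gibbs state and any products of spins $\sigma_X$, $\sigma_Y$, Lebowitz's inequality states that
\[
\langle\sigma_X\rangle_+-\langle\sigma_X\rangle\ge
\bigl|\langle\sigma_Y\rangle_+\langle\sigma_X\sigma_Y\rangle-\langle\sigma_X\sigma_Y\rangle_+\langle\sigma_Y\rangle\bigr|.
\]
Induction along a path extends the equality to all two-point functions. This applies to every limit of the cylinder states.

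For $k=rN$, the limiting determinant is a block Toeplitz determinant with the analytic symbol $\phi=1-2\Pi(z)$. Here $\phi^{-1}=\phi$ and $\det\phi=(-1)^N$. By Widom's theorem \cite{Widom}, its modulus tends to $|\det(\mathsf T_\phi\mathsf T_{\phi^{-1}})|$ as $r\to\infty$, where $\mathsf T_\phi=\chi_+(1-2\Pi)\chi_+$ acts on the range of $\chi_+$. Since $\Pi^2=\Pi$, we have $\mathsf T_\phi^2=1-4K_+K_-$. The plus state is extremal, so $\langle\sigma_{0,0}\sigma_{0,rN}\rangle_+\to\Mc_0^2$. Thus
\[
\Mc_0^4=|\det(1-4K_+K_-)|.
\]

\emph{Step 2: finite-dimensional approximation.} Only odd $r$ in \eqref{images} contribute to $\Pi_w-\Pi_{-w}$. Up to an error exponentially small in $L$ in trace norm, this difference consists of two corner blocks. They are truncations of $2(-1)^{LN}wK_-$ and $2(-1)^{LN}w^{-1}K_+$. Hence, uniformly in $w$,
\begin{equation}\label{limit}
\bigl|\det\bigl(1-(\Pi_w-\Pi_{-w})^2\bigr)\bigr|\longrightarrow
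|\det(1-4K_+K_-)\det(1-4K_-K_+)|=\Mc_0^8 .
\end{equation}

Take $w$ generic. Let $\mathbf p_\pm$ and $\mathbf q_\pm$ be the sets of points of $\Gamma_\pm$ where $z^L=w$ and $z^L=-w$, respectively. The eigenvectors at $\mathbf p_+$ and $\mathbf p_-$ are bases of the range and the kernel of $\Pi_w$, and likewise for $\mathbf q_\pm$ and $\Pi_{-w}$. We have the identity
\[
1-(\Pi_w-\Pi_{-w})^2=\Pi_w\Pi_{-w}\Pi_w+(1-\Pi_w)(1-\Pi_{-w})(1-\Pi_w).
\]
The two terms act on the range and on the kernel of $\Pi_w$. Each has determinant
\[
\delta_L=\frac{\det[\mathbf p_-,\mathbf q_+]\,\det[\mathbf q_-,\mathbf p_+]}{\det[\mathbf p_-,\mathbf p_+]\,\det[\mathbf q_-,\mathbf q_+]},
\]
where a point $P$ stands for the column $(\psi_1(P),\ldots,\psi_{2LN}(P))$. By \eqref{limit}, $|\delta_L|\to\Mc_0^4$.

\emph{Step 3: evaluation of $\delta_L$.} We apply Lemma~\ref{slater} to the $m\times LN$ cell. The map $(z,\lambda)\mapsto(z^L,\lambda)$ sends $\Sigma$ onto the spectral curve of this cell, which is irreducible by Lemma~\ref{harnack}. The map has degree one, because $z^L$ has degree $2LN$ on both curves. So the Riemann surface is still $\Sigma$. The divisor $\Dc$ is replaced by $\Dc+(L-1)z^{-1}(\infty)$, and a fibre of $z^L$ consists of $L$ fibres of $z$. Hence $t$ does not change.

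Let $\gamma_\pm$ be the part of $\Gamma_\pm$ on which $\arg(z^L/w)\in[0,\pi]$. It is a sum of paths from $\mathbf p_\pm$ to $\mathbf q_\pm$, which we lift to $\tilde\Sigma$. Put $x_L=\int_{\gamma_+}\omega$. Then $\int_{\gamma_-}\omega=-x_L$, because the trace of $\omega$ under $z$ vanishes. In $\delta_L$ the factors $\rho$ cancel, and so do the prime forms within each of the four sets. There remains
\[
\delta_L=\frac{\Theta(t+x_L)\,\Theta(t-x_L)}{\Theta(t)^2}\,
\exp\Bigl\{-\int_{P\in\gamma_-}\int_{Q\in\gamma_+}d_Pd_Q\ln E(P,Q)\Bigr\}.
\]

The integrand is regular on $\Gamma_-\times\Gamma_+$. As $L\to\infty$, the indicator function of the set $\arg(z^L/w)\in[0,\pi]$ tends weakly to $\frac12$ on the unit circle. Hence $x_L\to\frac12\nu$, and the double integral tends to one quarter of the integral over $\Gamma_-\times\Gamma_+$. The latter is zero, since $d_Pd_Q\ln E$ has no residues and its $A$-periods vanish. Finally $\Theta(t-\frac12\nu)=\Theta(t+\frac12\nu)$, and \eqref{M} follows.
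\end{proof}

\begin{remark}
For constant couplings below the critical temperature, take $m=N=1$ and use the parametrization of \cite[Section~4]{IL}. The cycle $\Gamma_+$ is the real period, and $\Dc$ is equivalent to the sum of the points $0$ and $K$. The two points of a fibre of $z$ add up to $\ii K'$, and the Riemann constant is $K+\ii K'$. Hence $t=0$, and \eqref{M} becomes $\Mc^2=\vartheta_4/\vartheta_3=(1-k^2)^{1/4}$. This is Yang's formula \cite{Yang}.
\end{remark}

\section{Discussion\label{sec_disc}}
The product structure of Ising form factors does not depend on translation invariance or on an elliptic parametrization. For arbitrary ferromagnetic couplings it is modified by exactly one factor, a Prym theta function, whatever the number of particles. The Riemann surface is that of the smallest unit cell, so its genus does not grow with the circumference of the cylinder. For layered models, where $m=1$, the curve is hyperelliptic.

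Our results do not cover the critical point. There the involution has two fixed points on $\Sigma$, and the fermionic zero modes need a separate treatment. It would be interesting to study the degeneration of \eqref{M} at this point and to find the critical amplitude of the magnetization for a general cell. Frustrated couplings are not covered either, since Lemma~\ref{harnack} uses positivity. Lemma~\ref{slater} remains valid whenever the conclusion of Lemma~\ref{divisor} holds, and this may give access to some frustrated models.

\begin{thebibliography}{99}
\bibitem{AYM} H. Au-Yang, B. M. McCoy, Theory of layered Ising models. II, Phys. Rev. B \textbf{10} (1974), 3885.
\bibitem{BaLi} Z. Bajnok, Y. Liu, Exact spin form factors and correlations at a massive Kramers--Wannier interface, arXiv:2609.07612.
\bibitem{Baxter} R. J. Baxter, Free-fermion, checkerboard and $Z$-invariant lattice models in statistical mechanics, Proc. R. Soc. Lond. A \textbf{404} (1986), 1--33.
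\bibitem{BL} A. I. Bugrij, O. Lisovyy, Spin matrix elements in 2D Ising model on the finite lattice, arXiv:0708.3625; Correlation function of the two-dimensional Ising model on a finite lattice. II, arXiv:0708.3643.
\bibitem{CHM} D. Chelkak, C. Hongler, R. Mahfouf, Magnetization in the zig-zag layered Ising model and orthogonal polynomials, arXiv:1904.09168.
\bibitem{Chevalley} C. Chevalley, \emph{The Algebraic Theory of Spinors}, Columbia Univ. Press, 1954.
\bibitem{CDC} D. Cimasoni, H. Duminil-Copin, The critical temperature for the Ising model on planar doubly periodic graphs, Electron. J. Probab. \textbf{18} (2013), arXiv:1209.0951.
\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Quasi-periodic solutions of the orthogonal KP equation, Publ. RIMS \textbf{18} (1982), 1111--1119.
\bibitem{Fay} J. D. Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.
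\bibitem{GIL} P. Gavrylenko, N. Iorgov, O. Lisovyy, Form factors of twist fields in the lattice Dirac theory, arXiv:1108.3290.
\bibitem{GIPST} G. von Gehlen, N. Iorgov, S. Pakuliak, V. Shadura, Yu. Tykhyy, Form-factors in the Baxter--Bazhanov--Stroganov model II: Ising model on the finite lattice, arXiv:0711.0457.
\bibitem{George} T. George, Spectral transform for the Ising model, arXiv:2402.07413.
\bibitem{GMN} N. Grosjean, J.-M. Maillet, G. Niccoli, On the form factors of local operators in the Bazhanov--Stroganov and chiral Potts models, Ann. Henri Poincar\'e \textbf{16} (2015), 1103--1153.
\bibitem{Hystad} G. Hystad, Periodic Ising correlations, arXiv:1011.2223.
\bibitem{IL} N. Iorgov, O. Lisovyy, Ising correlations and elliptic determinants, J. Stat. Phys. \textbf{143} (2011), 33--59, arXiv:1012.2856.
\bibitem{IL2} N. Iorgov, O. Lisovyy, Finite-lattice form factors in free-fermion models, arXiv:1102.2145.
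\bibitem{IMM} A. R. Its, F. Mezzadri, M. Y. Mo, Entanglement entropy in quantum spin chains with finite range interaction, Commun. Math. Phys. \textbf{284} (2008), 117--185.
\bibitem{Kaufman} B. Kaufman, Crystal statistics. II, Phys. Rev. \textbf{76} (1949), 1232--1243.
\bibitem{KO} R. Kenyon, A. Okounkov, Planar dimers and Harnack curves, Duke Math. J. \textbf{131} (2006), 499--524.
\bibitem{KOS} R. Kenyon, A. Okounkov, S. Sheffield, Dimers and amoebae, Ann. of Math. \textbf{163} (2006), 1019--1056.
\bibitem{Lebowitz} J. L. Lebowitz, Coexistence of phases in Ising ferromagnets, J. Stat. Phys. \textbf{16} (1977), 463--476.
\bibitem{Li} Z. Li, Spectral curve of periodic Fisher graphs, arXiv:1008.3936.
\bibitem{Liu} Y. Liu, Spin-operator form factors of the critical Ising chain and their finite volume scaling limits, arXiv:2601.00751.
\bibitem{McCoyWu} B. M. McCoy, T. T. Wu, \emph{The Two-Dimensional Ising Model}, Harvard Univ. Press, 1973.
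\bibitem{MR} G. Mikhalkin, H. Rullg{\aa}rd, Amoebas of maximal area, Int. Math. Res. Not. (2001), 441--451, arXiv:math/0010087.
\bibitem{vMM} P. van Moerbeke, D. Mumford, The spectrum of difference operators and algebraic curves, Acta Math. \textbf{143} (1979), 93--154.
\bibitem{Mumford} D. Mumford, Prym varieties I, in \emph{Contributions to Analysis}, Academic Press, 1974, 325--350.
\bibitem{PH} J. Palmer, G. Hystad, Spin matrix for the scaled periodic Ising model, J. Math. Phys. \textbf{51} (2010), 123301.
\bibitem{Widom} H. Widom, Asymptotic behavior of block Toeplitz matrices and determinants. II, Adv. Math. \textbf{21} (1976), 1--29.
\bibitem{Yang} C. N. Yang, The spontaneous magnetization of a two-dimensional Ising model, Phys. Rev. \textbf{85} (1952), 808--816.
\end{thebibliography}

\end{document}
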